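\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\E}{\mathrm{E}}
\begin{document}
\title{The minimum number of inner products for detecting and identifying a gravitational wave signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A bank of $M=2^N$ gravitational wave templates can be searched with $N$ sums of templates and no interpolation, but only at signal-to-noise ratios (SNRs) of order $\sqrt M$ or more. We determine the minimum number of inner products at every SNR $A$, down to the threshold of the exhaustive search, when each filter may depend on earlier outputs. For an orthonormal bank and a detection rate $1-\delta$, it is $(2+o(1))(M/A^2)\ln(1/\delta)+\log_\beta[\ln A^2/\ln(e+A^2/M)]+O(1)$. Here $\beta=3/2$ if the amplitude is known and $\beta=(1+\sqrt3)/2$ if it is not. The minimum is attained with filters prepared offline. The same leading cost suffices to screen any bank, however correlated, with a false-dismissal guarantee that holds for arbitrary data.
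\end{abstract}
\maketitle

\emph{Introduction}--A gravitational wave (GW) signal is usually buried in detector noise, and is recovered by correlating the data with a bank of predicted waveforms. The banks are large, and these inner products dominate the cost of a search. It is therefore natural to ask how few of them are needed to find one of $M$ templates at a given signal-to-noise ratio (SNR) $A$.

Reduced bases \cite{Field} and the singular value decomposition \cite{Cannon} lower the number of filters, but need an interpolation stage. Wang \cite{Wang} avoided this stage by labelling the templates in binary and filtering with $\log_2M$ sums, which works only for $A$ of order $\sqrt M$ or more. Chua and Gair \cite{Chua} developed the idea into families of sums with tunable compression, and similar sums are used in database search \cite{Iscen}. Hierarchical searches \cite{Mohanty} and recent screening methods \cite{Nitz,Kacanja} exploit the structure of particular waveforms instead. The closest general bounds come from adaptive compressed sensing. For large $r=M/A^2$, they are a lower bound $\Omega(r+\ln\ln M)$ \cite{ACD,PW} and the upper bounds $O(r\ln\ln M)$ \cite{IPW} and $O(r\ln\ln r+\ln\ln M)$ \cite{Nakos}. The upper bounds allow worst-case noise, but generate their filters online. Sequential tests \cite{Wald} are known to be optimal when each coordinate can be resampled with fresh noise \cite{Malloy,Castro}. A GW search, however, has only one noise realization.

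In this article we find the minimum cost, including the constants of both terms, and attain it with stored filters. We also treat low SNRs and correlated banks, which Ref.~\cite{Wang} left for future work. All results are analytic.

\emph{GW data analysis setting and results}--The data are $s=ah_*+n$, where $a$ is the amplitude and $h_*$ is one of $M$ real templates with $\langle h_i|h_i\rangle=1$. We use the usual noise-weighted inner product, so that Gaussian noise obeys $\E[\langle n|F\rangle\langle n|G\rangle]=\langle F|G\rangle$. We write
\begin{equation}
x_i=\langle s|h_i\rangle,\qquad \Gamma_{ij}=\langle h_i|h_j\rangle .
\end{equation}
The largest eigenvalue of $\Gamma$ is $\|\Gamma\|$, and $Q$ is the upper tail of the standard normal distribution. A \emph{trigger} is an index with $x_i\ge\rho$, where $\rho$ is a threshold.

A search evaluates $m$ inner products of $s$ with filters, each of which may depend on earlier outputs and on random numbers. Our lower bounds allow any filters. Our algorithms take theirs from a library that is drawn at random offline, independently of the data.

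Fix $\delta,\epsilon\in(0,1)$ and put $D=\ln(1/\delta)$. The letter $C$ denotes sufficiently large constants that depend only on $\delta$ and $\epsilon$.

\textbf{Result 1.} For every bank and every $\rho\ge C$, there is a search with the following properties.

(i) For any data $s$, it reports only triggers, and it reports each trigger with probability at least $1-\delta$ over the draw of the library.

(ii) In pure Gaussian noise,
\begin{equation}
\E(m)\le(2D+\epsilon)\,M/\rho^2+C. \label{eq:R1}
\end{equation}

(iii) It stores at most $C(\rho+M/\rho)\ln\rho$ filters besides the bank, and uses at most $C$ scalar operations per inner product.

Conversely, every search with property (i) has $\E(m)\ge(2D-\epsilon)M/(\|\Gamma\|\rho^2)$ in pure Gaussian noise.

The second result concerns the problem of Ref.~\cite{Wang}: identifying the signal among $M=2^N$ orthonormal templates in Gaussian noise. We set $d=0$ if it is known that $a=A$, and $d=1$ if it is only known that $a\ge A$. Let $m_*$ be the smallest number such that some search with $m\le m_*$ always returns the true index with probability at least $1-\delta$, whatever the index and the admissible amplitude.

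\textbf{Result 2.} If $A\ge\sqrt{2\ln M}+C$ and $r=M/A^2$, then
\begin{equation}
|m_*-2Dr-\Lambda|\le\epsilon r+C, \label{eq:R2}
\end{equation}
where
\begin{equation}
\Lambda=\log_\beta\frac{\ln A^2}{\ln(e+1/r)},\quad
\beta=\begin{cases}3/2,&d=0,\\ \frac{1+\sqrt3}{2},&d=1.\end{cases}
\end{equation}
The upper bound is attained with at most $CM$ stored filters and $C$ scalar operations per inner product.

The condition on $A$ is, up to the additive constant, the one that the exhaustive search needs. When $A-\sqrt{2\ln M}\to\infty$ and $r/\ln\ln M\to\infty$, Eq.~(\ref{eq:R2}) gives the best possible detection rate with $m$ inner products:
\begin{equation}
P_{\rm det}=1-\exp\left(-\frac{mA^2}{2M}\right)+o(1). \label{eq:law}
\end{equation}
With the $N$ inner products of Ref.~\cite{Wang}, the required $A^2$ thus falls from order $M$ to about $2DM/N$. At $A^2$ of order $M$, the cost falls from $N$ to $\log_\beta N+O(1)$.

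\emph{The sequential method}--We keep the binary labels of Ref.~\cite{Wang}, but read the digits one at a time and drop unpromising templates from the later sums. The use of random signs comes from sketching algorithms \cite{AMS,CCF}, and the multiplicative score comes from testing by betting \cite{WSR}.

Choose $\eta<\delta/2$ small in terms of $\delta$ and $\epsilon$, with $1/\eta$ an integer, and then take $\rho$ large in terms of $\eta$. In this section and the next, constants in $O(\cdot)$ depend only on $\delta$. Put
\begin{equation}
B=\lceil\rho^2\eta^{-9}\rceil,\qquad b=B/\rho^2,\qquad K=\eta^{-13}.
\end{equation}
Divide the bank into blocks of $B$ templates, padding the last with zeros. A \emph{signed sum} is a sum of templates with fresh, independent, uniform signs. Each block is treated independently in three steps.

\emph{Step 1.} Filter with $\eta^{-3}$ signed sums of the whole block. Let $\hat v$ be $\eta$ plus the mean of the squared outputs divided by $B$.

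\emph{Step 2.} Each template $j$ has an independent uniform label $(e_{j1},\dots,e_{jK})\in\{\pm1\}^K$ and a score $w_j$, initially $1$. At round $k=1,2,\dots$, let $\mathcal P_k$ be the set of surviving templates and $\nu$ its size. Stop if $\nu\le\rho^2\eta^{-5}$ or $k>K$. Otherwise evaluate
\begin{equation}
X_k=\langle s|H_k\rangle,\qquad H_k=\sum_{j\in\mathcal P_k}e_{jk}h_j ,
\end{equation}
and update each surviving score by
\begin{equation}
w_j\to w_j[1-\psi(u_j)],\quad u_j=\frac{\rho\,(e_{jk}X_k-\rho)}{\nu\hat v}.
\end{equation}
Here $\psi$ clips its argument to $[-\eta,\eta]$. A template is eliminated, and its score frozen, once $w_j\ge1/(\delta-\eta)$.

\emph{Step 3.} Run tests $l=0,1,\dots$ with
\begin{equation}
t_l=2^l\eta^{-2},\qquad J_l=l+\lceil\log_2(2/\eta)\rceil,
\end{equation}
ending with the first $l$ for which $t_l\ge\rho$. Test $0$ acts on the survivors of Step 2, and the later tests act on the whole block. Test $l$ divides its templates, in a fixed order, into pools of size $g_l=\lfloor\rho^2/t_l\rfloor$, padding the last with zeros. It filters with $J_l$ signed sums of each pool, and \emph{fires} if some output has modulus at least $\rho$. The block is dismissed as soon as a test does not fire. If all tests fire, we evaluate every $x_j$ in the block and report the triggers.

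Templates with equal labels have equal scores. Hence only $2^K$ scores need updating, and every surviving set is one of at most $2^{2^K}$ unions of label classes. All the filters that Step 1, Step 2 and test $0$ could request therefore number at most $C$ per block, and can be stored. The later tests add at most $C\rho\ln\rho$ per block. This proves (iii).

\emph{Features of the algorithm}--We first prove (i). Fix the data and a trigger $i$. Given Step 1 and the earlier digits, the variable
\begin{equation}
e_{ik}X_k-x_i=\sum_{j\in\mathcal P_k,\,j\ne i}e_{ik}e_{jk}x_j
\end{equation}
is symmetric about zero as long as $i$ survives. Since $x_i\ge\rho$ and $\psi$ is odd and nondecreasing, $\E\psi(u_i)\ge0$. Thus $w_i$ is a nonnegative supermartingale starting at $1$. By the maximal inequality, it reaches $1/(\delta-\eta)$ with probability at most $\delta-\eta$.

By the same symmetry, a signed sum containing $h_i$ has output modulus at least $\rho$ with probability at least $1/2$. Step 3 therefore loses $i$ with probability at most $\sum_l2^{-J_l}\le\eta$. This proves (i), with no assumption on the noise.

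We now turn to the cost in pure noise. Call a round of Step 2 \emph{regular} if
\begin{equation}
\frac1\nu\sum_{j\in\mathcal P_k}x_j^2\le\frac{\hat v}{1-\eta}
\quad\text{and}\quad\hat v\le\eta^2\rho^2. \label{eq:reg}
\end{equation}
Consider a regular round, conditionally on the data and the past, and put $\mu^2=\rho^2/(\nu\hat v)\le\eta^4$. We have $\E(e_{jk}X_k)=x_j$, $\E X_k^2=\sum_{\mathcal P_k}x_j^2$ and $\E X_k^4\le3(\E X_k^2)^2$. The Cauchy--Schwarz and Minkowski inequalities then give
\begin{align}
-\sum_{j\in\mathcal P_k}\E u_j&\ge\nu\mu^2\left[1-\eta(1-\eta)^{-1/2}\right],\nonumber\\
\E u_j^2&\le\mu^2\left[(1-\eta)^{-1/2}+\mu\right]^2,\\
\E u_j^4&\le16\mu^4.\nonumber
\end{align}
The series of the logarithm and the bound $|u-\psi(u)|\le u^4/\eta^3$ imply
\begin{equation}
\ln[1-\psi(u)]\ge-u-\frac{u^2}{2(1-\eta)}-\frac{u^4}{\eta^3}.
\end{equation}
Consequently $\Phi=\sum_j\ln w_j$, summed over the block, increases in expectation by at least
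\begin{equation}
\nu\mu^2\left[\tfrac12-O(\eta)\right]=\frac{\rho^2}{\hat v}\left[\tfrac12-O(\eta)\right].
\end{equation}
This gain does not depend on how many templates survive.

Now $\Phi$ starts at zero and never exceeds $B[D+O(\eta)]$. Let $\tau$ be the number of rounds completed before Step 2 ends or an irregular round occurs. Optional stopping, given the data and $\hat v$, bounds its mean by $[2D+O(\eta)]b\hat v$. Since $\E\hat v\le1+\eta$,
\begin{equation}
\E\tau\le[2D+O(\eta)]\,b. \label{eq:tau}
\end{equation}

Irregular rounds are rare. Let $v$ be the mean of $x_j^2$ over the block. Condition (\ref{eq:reg}) can fail only in one of three ways.

First, we may have $\hat v<(1-\eta)(v+\eta)$. Given the data, the squared outputs $Y$ of Step 1 are independent, with $\E Y=Bv$ and $\E Y^2\le3(Bv)^2$. Chernoff's bound, with $e^{-y}\le1-y+y^2/2$ for $y\ge0$, gives probability at most $e^{-1/(6\eta)}$.

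Second, the sum of $x_j^2-v-\eta$ over some label class may be positive. Given the data, this sum has mean $-\eta B2^{-K}$ and variance at most $2^{-K}(\sum_jx_j^4+B\eta^2)$. We apply Chebyshev's inequality, average using $\E x_j^4\le3$, and sum over the classes. The probability is at most $4^{K+1}/(\eta^2B)$.

Third, we may have $\hat v>\eta^2\rho^2$, which has probability at most $2/(\eta\rho)^2$.

For small $\eta$ and large $\rho$, these probabilities total at most $1/K$. There are at most $K$ rounds, so Eq.~(\ref{eq:tau}) also bounds the mean cost of the whole of Step 2.

Step 1 costs $O(\eta b)$. If Step 2 stops because $\nu$ is small, test $0$ costs $O(\eta^{-7}J_0)=O(\eta b)$. Otherwise all $K$ rounds were used, which has probability $O(b/K)=O(\eta^4)$, and test $0$ costs $O(bt_0J_0)$. Its mean cost is therefore $O(\eta b)$.

For the later tests, let $W$ be the mean of $x_j^2$ over a pool of test $l$, and let $X$ be the output of one of its signed sums. Hoeffding's inequality gives, conditionally on the data and the pool,
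\begin{equation}
\Pr(|X|\ge\rho)\le2e^{-t_l/(2W)}\le2e^{-\sqrt{t_l/2}}\,e^{W/4}.
\end{equation}
By convexity, the sum of $e^{W/4}$ over the pools is at most $1+g_l^{-1}\sum_je^{x_j^2/4}$, with $j$ running over the whole block. This holds however the survivors were selected. Since $\E e^{x_j^2/4}\le\sqrt2$, test $l$ is run and fires with probability at most $12\,bt_lJ_le^{-\sqrt{t_l/2}}$.

Whatever follows test $l$, another test or the final evaluation, costs $O(bt_l^2)$. The remaining mean cost is thus $\sum_lO(b^2t_l^4)e^{-\sqrt{t_l/2}}=O(1)$, because $b$ is polynomial in $t_0$. Each block costs $[2D+O(\eta)]b$ on average, and there are at most $M/B+1$ blocks. This proves (ii). Only the marginal distributions of the $x_j$ were used, so the correlations of the bank play no role.

\emph{Speeding up the identification}--Once the signal is confined to a pool in which it is loud, one inner product can reveal many digits. Indyk, Price and Woodruff \cite{IPW} did this with two filters per round, a plain sum and a sum with linearly increasing weights, and raised the effective SNR to the power $3/2$ in each round. We use only the weighted sum, and recycle each decoded output as the amplitude estimate for the next round.

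We need an estimate for the resulting recursion. Suppose that $\alpha_{-1}=\alpha_0\ge600$ and
\begin{equation}
|\alpha_{k+1}-\alpha_k-\tfrac12\alpha_{k-d}|\le\sqrt{\alpha_k}. \label{eq:rec}
\end{equation}
Then
\begin{equation}
\tfrac12\alpha_0\beta^k\le\alpha_k\le3\alpha_0\beta^k,\qquad\sum_{k\ge0}\frac1{\alpha_k}\le\frac6{\alpha_0}. \label{eq:growth}
\end{equation}
Indeed, induction gives $1.2\alpha_k\le\alpha_{k+1}\le2\alpha_k$. This yields the second bound, and also $\sum_k\alpha_k^{-1/2}\le1/2$. Since $\beta^{1+d}=\beta^d+1/2$, the ratio $\alpha_{k+1}/\beta^{k+1}$ is a convex combination of $\alpha_k/\beta^k$ and $\alpha_{k-d}/\beta^{k-d}$, times a factor within $\alpha_k^{-1/2}$ of $1$. Multiplying these factors gives the first bound.

To prove the upper bound in Result 2, we first find the pool. Take a new small $\eta$, and let $T=C_1\ln(e+r)$ with $C_1$ large. Let $g$ be the largest power of two with $g\le M$ and $A^2/g\ge T$, or $g=1$ if there is none. If $g=M$, there is only one pool. Otherwise $A^2/g<2T$, and the normalized sums of $g$ consecutive templates form an orthonormal bank of size $M'=M/g$. The signal has amplitude $a/\sqrt g$ in this bank.

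Apply Result 1 to it, with $\delta-4\eta$ and $\epsilon/4$ in place of $\delta$ and $\epsilon$, and with
\begin{equation}
\rho=A/\sqrt g-z,\qquad z=\sqrt{2\ln(1/\eta)}.
\end{equation}
We have $\rho\ge\sqrt{2\ln M'}+z$. For $g=1$ this follows from the hypothesis on $A$, and for $g>1$ from $A^2/g\ge T$ and $M'<2rT$. Except with probability $2\eta$, the true pool is therefore the only trigger. For large constants we also have $M'/\rho^2\le(1+\eta)r$.

There are at most $C(1+r)$ blocks. Their costs are independent, and each is at most $C\rho^2\le C\ln(e+r)$. All but one contain pure noise. By Eq.~(\ref{eq:R1}) and Chebyshev's inequality, the total is at most
\begin{equation}
(2D+\epsilon/2)r+C\sqrt{1+r}\,\ln(e+r)
\end{equation}
except with probability $\eta$. We abort if this budget would be exceeded. It is at most $(2D+\epsilon)r+C$.

If $g=1$ we are done, since $\Lambda\ge-\log_\beta2$. Otherwise let $I_0$ be the pool found. We construct nested intervals $I_k$ of indices, and set
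\begin{equation}
\alpha_k=\ln(A^2/|I_k|),\qquad\omega_k=2\alpha_ke^{-\alpha_k/2},
\end{equation}
with $\alpha_{-1}=\alpha_0$. Let $q_k$ be the largest power of two not exceeding $1/(10\omega_{k-d})$ or $|I_k|$. Divide $I_k$ into equal intervals $I_{k,c}$, with $0\le c<q_k$, and evaluate the single inner product
\begin{equation}
Y_k=\sum_c\left(1+\frac c{q_k}\right)\sum_{j\in I_{k,c}}x_j .
\end{equation}
Choose $I_{k+1}=I_{k,c}$, where $1+c/q_k$ is closest to $Y_k/\hat a$. For $d=0$ we take $\hat a=A$. For $d=1$ we start from $\hat a=\sum_{j\in I_0}x_j$, and replace it by $Y_k/(1+c/q_k)$ after each round.

Until the last round, $\ln q_k$ is within $\ln(40\alpha_{k-d})$ of $\alpha_{k-d}/2$, so Eq.~(\ref{eq:rec}) holds. The correct intervals depend only on the true index. Along them, the noise in $Y_k$ is Gaussian with variance at most $4|I_k|$. Its modulus exceeds $\omega_kA$ with probability at most $2Q(\alpha_k)\le1/\alpha_k$, and the same bound with $k=0$ holds for the initial $\hat a$. These exceptions total at most $7/\alpha_0\le\eta$.

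Outside them, suppose that the rounds before $k$ were decoded correctly. Then $\hat a$ has relative error at most $\omega_{k-d}$. Hence $Y_k/\hat a$ is within $4\omega_{k-d}<1/(2q_k)$ of the true weight, and round $k$ is also correct.

The process ends when $\alpha_k$ reaches $\ln A^2$. Since $e^{\alpha_0}\ge\max(T,1/r)$, we have $\alpha_0\ge\frac12\ln(e+1/r)$, and Eq.~(\ref{eq:growth}) bounds the number of rounds by $\Lambda+C$. The weighted sums to be stored number $\sum_kM/|I_k|\le M$. The total failure probability is at most $\delta$, which proves the upper bound in Eq.~(\ref{eq:R2}).

\emph{Limits on any algorithm}--We may orthonormalize the filters $F_t$ in their order of use. Put $f_{ti}=\langle F_t|h_i\rangle$, so that $\sum_if_{ti}^2\le\|\Gamma\|$. For the signal $ah_i$, the outputs are $y_t=af_{ti}+z_t$, where $z_t$ is standard normal and independent of the past.

Let $P_0$ be the law of the record of the search in pure noise. Let $P_i$ be its law with template $i$, possibly averaged over $a$. For any events $\mathcal E_i$, let $q$ and $p$ be the averages over $i$ of $P_0(\mathcal E_i)$ and $P_i(\mathcal E_i)$. By the chain rule and convexity, the relative entropy of $P_0$ with respect to $P_i$ is at most $\frac12\E(a^2)\E_0\sum_tf_{ti}^2$. Data processing and averaging over $i$ give the standard bound (compare \cite{Wald,Castro})
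\begin{equation}
(1-q)\ln\frac1{1-p}-\mathcal H(q)\le\frac{\E(a^2)\|\Gamma\|\E_0(m)}{2M}, \label{eq:KL}
\end{equation}
where $\mathcal H$ is the binary entropy.

Take $a=\rho+\sqrt\rho$, and let $\mathcal E_i$ be the event that $i$ is reported. Property (i) gives $q\le Q(\rho)$ and $p\ge(1-\delta)[1-Q(\sqrt\rho)]$. The converse in Result 1 follows.

For Result 2 we must show that the two costs add, and that $\beta$ cannot be increased. Price and Woodruff \cite{PW} showed that the mutual information grows at most by some constant factor per inner product. To find the exact rate, we follow the likelihood ratio itself.

Let the true index be uniform, and take $\eta$ small. For $d=1$, let $a$ be Gaussian with mean $(1+\eta)A$ and standard deviation $\eta^2A$. For either $d$, we then have $\E(a^2)\le(1+3\eta)A^2$, and $A\le a\le2A$ except with probability $\eta$. A valid search succeeds with probability at least $1-\delta-\eta$ under this prior, and we may fix its random numbers. We show that it cannot do so with $m_1+m_2$ inner products, where
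\begin{align}
m_1&=\lfloor2(1-\epsilon)Dr\rfloor,\nonumber\\
m_2&=\max\{0,\lfloor\Lambda-\log_\beta(6C_2)\rfloor\},
\end{align}
and $C_2$ is a large constant. A shorter search can be padded, if necessary with filters on extra pure-noise samples.

Consider the first $m_1$ outputs. Let $\mathcal E_i$ be the event that either $dP_i/dP_0$ or $A^2\sum_{t\le m_1}f_{ti}^2$ exceeds a constant $\kappa$. Markov's inequality gives $q\le(1+2D)/\kappa$. For small $\eta$ and large $\kappa$, Eq.~(\ref{eq:KL}) then yields
\begin{equation}
1-p\ge\delta^{1-\epsilon/2}>\delta+4\eta. \label{eq:p}
\end{equation}
It remains to show that success outside $\mathcal E_*$ has probability at most $3\eta$. We may assume $M\ge\kappa/\eta$, since otherwise $r$ and $\Lambda$ are bounded above and the lower bound is trivial.

Define a reference law $R$ that agrees with $P_0$ on the first $m_1$ outputs. Under $R$, the later outputs are independent with density
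\begin{equation}
\varphi(y)=\left[2(e+|y|)\ln^2(e+|y|)\right]^{-1}.
\end{equation}
Let $L_i(k)=dP_i/dR$ after $m_1+k$ outputs. Put $\alpha_{-1}=\alpha_0=C_2\ln(e+1/r)$ and
\begin{equation}
\alpha_{k+1}=\alpha_k+\tfrac12\alpha_{k-d}+\sqrt{\alpha_k},\qquad U_k=e^{\alpha_k}.
\end{equation}
We claim that outside $\mathcal E_*$, and apart from exceptions of total probability $2\eta$,
\begin{equation}
L_*(k)\le rU_k\quad\text{for all }k\le m_2. \label{eq:claim}
\end{equation}
This holds for $k=0$, because $U_0\ge\kappa\max(1,1/r)$ for large $C_2$.

Suppose that it holds up to $k$. Let $f_i$ be the overlaps of the next filter, and let $y=af_*+z$ be its output. At most $A^2/(\alpha_kU_k)$ indices have $A^2f_i^2>\alpha_kU_k$, and the past outputs determine which ones. Changing measure to $R$, the probability that the true index is among them while $L_*(k)\le rU_k$ is at most
\begin{equation}
\frac{rU_k}M\cdot\frac{A^2}{\alpha_kU_k}=\frac1{\alpha_k}.
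\end{equation}
We exclude these events, the events $|z|>\alpha_k$, and the event $|a|>2A$. By Eq.~(\ref{eq:growth}), their total probability is at most $12/\alpha_0+\eta\le2\eta$.

Given the true index and the past outputs, $y$ is Gaussian with variance $1+f_*^2/\varpi$. Here $\varpi$ is the inverse posterior variance of $a$. For $d=0$ it is infinite. For $d=1$, the earlier overlaps give
\begin{align}
1+A^2\varpi&=1+\eta^{-4}+A^2\sum_{t\le m_1+k}f_{t*}^2\nonumber\\
&\le1+\eta^{-4}+\kappa+\sum_{0\le j<k}\alpha_jU_j\nonumber\\
&\le4\alpha_kU_{k-1}.
\end{align}
In both cases,
\begin{equation}
\frac{1+A|f_*|}{\sqrt{1+f_*^2/\varpi}}\le2\sqrt{\alpha_kU_{k-d}}. \label{eq:key}
\end{equation}
For $d=0$ this follows from $A^2f_*^2\le\alpha_kU_k$. For $d=1$, the left side is at most $\sqrt{1+A^2\varpi}$ by the Cauchy--Schwarz inequality. This is the origin of the smaller $\beta$: an output cannot be interpreted more precisely than the amplitude is already known.

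We also have $e+|y|\le2\alpha_k(1+A|f_*|)\le U_k$. Bounding the Gaussian density by its maximum, and using Eq.~(\ref{eq:key}), we obtain
\begin{align}
\frac{L_*(k+1)}{L_*(k)}&\le\frac1{\varphi(y)\sqrt{2\pi(1+f_*^2/\varpi)}}\nonumber\\
&\le4\alpha_k^{7/2}\sqrt{U_{k-d}}\le\frac{U_{k+1}}{U_k}.
\end{align}
This proves Eq.~(\ref{eq:claim}).

The search returns one index. By another change of measure, it is correct while Eq.~(\ref{eq:claim}) holds with probability at most $rU_{m_2}/M=U_{m_2}/A^2$. If $m_2>0$, Eq.~(\ref{eq:growth}) gives $U_{m_2}\le A$, so this is at most $1/A\le\eta$. If $m_2=0$, we use $L_*(0)\le\kappa$ and obtain $\kappa/M\le\eta$ instead. By Eq.~(\ref{eq:p}), the success probability is at most $p+3\eta<1-\delta-\eta$. Hence $m_*>m_1+m_2$, and rescaling $\epsilon$ completes the proof of Result 2.

The use of earlier outputs is essential. For $m$ filters fixed in advance and $a=A$, the mutual information between the index and the outputs is at most $(A^2/2M)\sum_{t,i}f_{ti}^2\le m/(2r)$. Fano's inequality then gives the familiar bound
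\begin{equation}
m\ge2r\left[(1-\delta)\ln M-\ln2\right].
\end{equation}
This applies to the binary sums of Ref.~\cite{Wang}, to the automatic identification schemes of Ref.~\cite{Chua}, and to any fixed reduced basis. It exceeds $2Dr$ by a factor of order $\ln M$. The partition scheme of Ref.~\cite{Chua} also follows up the loudest sums template by template. With only $O(r)$ sums, however, the SNR in each is bounded, so for large $r$ it must follow up a fixed fraction of the bank.

\emph{Examples}--The constants in our proofs are far too large for direct use. Two elementary bisection schemes, of the kind considered in Refs.~\cite{Chua,CBS}, show what is available at ordinary sizes. Both assume orthonormal templates, and the numbers are union bounds on Gaussian tails.

First take $M=64$, as in Ref.~\cite{Wang}. Form sixteen groups of four templates, pair them, and filter with the eight differences of paired group sums. The output of largest modulus, together with its sign, selects a group. Two further differences select a template. These ten inner products fail with probability at most
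\begin{equation}
14Q(a/4)+Q(a/\sqrt8)+Q(a/2)+Q(a/\sqrt2),
\end{equation}
which is below $1\%$ for $a\ge13$. With ten inner products, Ref.~\cite{Wang} reports a detection rate of $96\%$ at SNR $20$.

Next take a large bank and $a=8$. Start from sums of eight templates. Split a sum of eight, four or two templates in half when its normalized output exceeds $0.4$, $1.1$ or $2.3$, respectively. A split costs one inner product, since the other half follows by subtraction. The true template fails to be evaluated with probability at most $Q(\sqrt8-0.4)+Q(2.9)+Q(\sqrt{32}-2.3)<0.01$. The mean cost in noise is at most
\begin{equation}
\tfrac M8\left[1+Q(0.4)+2Q(1.1)+4Q(2.3)\right]<0.21M.
\end{equation}
For $\delta=0.01$, the leading term $2Dr$ is $0.14M$.

\emph{Conclusion and future work}--We have determined how many inner products are needed to identify a signal in an orthonormal bank, from the threshold of matched filtering up to arbitrarily high SNR. Locating a pool that contains the signal costs $2(M/A^2)\ln(1/\delta)$ to leading order. Resolving that pool adds a doubly logarithmic term, whose base depends on whether the amplitude is known. Neither stage needs interpolation or the online construction of filters. The first stage extends to every bank, and its false-dismissal guarantee is unaffected by glitches or overlapping signals.

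Several questions remain. The lower bound in Result 1 matches the upper bound only when $\|\Gamma\|$ is close to $1$, so strongly correlated banks may allow further savings. We have treated real templates, and have not found the sharp constant for an unknown continuous phase. Our bounds count inner products, and do not limit methods that make each one cheaper \cite{Nitz,Kacanja}. Finally, it would be useful to approach Eq.~(\ref{eq:law}) with a small library at realistic thresholds, and to test such a design on detector data.

\begin{thebibliography}{99}
\bibitem{Field} S. E. Field \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 221102 (2011).
\bibitem{Cannon} K. Cannon \emph{et al.}, Phys. Rev. D \textbf{82}, 044025 (2010).
\bibitem{Wang} Y. Wang, arXiv:1402.6217.
\bibitem{Chua} A. J. K. Chua and J. R. Gair, Phys. Rev. D \textbf{93}, 122001 (2016), arXiv:1504.00866.
\bibitem{Iscen} A. Iscen, T. Furon, V. Gripon, M. Rabbat and H. J\'egou, arXiv:1412.3328.
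\bibitem{Mohanty} S. D. Mohanty and S. V. Dhurandhar, Phys. Rev. D \textbf{54}, 7108 (1996).
\bibitem{Nitz} A. H. Nitz, K. Kacanja and C. D. Capano, arXiv:2611.17229.
\bibitem{Kacanja} K. Kacanja and A. H. Nitz, arXiv:2612.00650.
\bibitem{ACD} E. Arias-Castro, E. J. Cand\`es and M. A. Davenport, arXiv:1111.4646.
\bibitem{PW} E. Price and D. P. Woodruff, arXiv:1205.3518.
\bibitem{IPW} P. Indyk, E. Price and D. P. Woodruff, arXiv:1110.3850.
\bibitem{Nakos} V. Nakos, X. Shi, D. P. Woodruff and H. Zhang, arXiv:1804.09673.
\bibitem{Wald} A. Wald, Ann. Math. Statist. \textbf{16}, 117 (1945).
\bibitem{Malloy} M. L. Malloy and R. Nowak, arXiv:1212.1801.
\bibitem{Castro} R. M. Castro, arXiv:1206.0648; E. T\'anczos and R. M. Castro, arXiv:1311.7118.
\bibitem{AMS} N. Alon, Y. Matias and M. Szegedy, J. Comput. Syst. Sci. \textbf{58}, 137 (1999).
\bibitem{CCF} M. Charikar, K. Chen and M. Farach-Colton, Theor. Comput. Sci. \textbf{312}, 3 (2004).
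\bibitem{WSR} I. Waudby-Smith and A. Ramdas, J. R. Stat. Soc. B \textbf{86}, 1 (2024).
\bibitem{CBS} M. A. Davenport and E. Arias-Castro, arXiv:1202.0937.
\end{thebibliography}
\end{document}
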